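\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Vn}{\mathcal V^n}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Representing Pareto Frontiers by Markets:\\ The Asymptotically Exact Number of Commodities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how many commodities an exchange market needs in order to generate a given convex utility possibility set for $n$ traders. Billera and Bixby (1973) called this number the complexity of the set, and Kalai and Smorodinsky (1975) showed that it can be as large as $n$. We prove that the maximal complexity is $(1/2+o(1))n^2$. We first generate every such set with $n(n-1)/2$ commodities. We then construct a set that cannot be generated, or even approximated closely, with fewer than $n(n-1)/2-O((n\log n)^{3/2})$ commodities. Finally, we obtain a lower bound of $\lfloor n^2/3\rfloor$ for every $n\geq3$ and show that the maximal complexity for four traders is six.
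\end{abstract}

\section{Introduction}\label{sec:introduction}

Bargaining theory, cooperative game theory, and welfare economics often replace an economy by the set of utility vectors that its members can attain. It is therefore important to know which sets arise from economies, and how rich those economies must be. \citet{bb1973a} answered the first question. A set is the attainable set of an exchange market with continuous concave utilities if and only if it consists of the vectors lying weakly below some nonempty compact convex set. To formulate the second question, they defined the \emph{complexity} of such a set as the least number of commodities in a market that generates it.

Let $c(n)$ denote the maximal complexity when there are $n$ traders. The construction of Billera and Bixby gives $c(n)\leq n(n-1)$. \citet{ks1975} proved that $c(3)=3$ and that $c(n)\geq n$ for $n\geq3$. To our knowledge, it has remained open since then whether $c(n)$ grows linearly, quadratically, or at an intermediate rate.

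This paper determines both the rate and the leading constant:
\begin{equation}\label{eq:main}
\frac{n(n-1)}{2}-O\bigl((n\log n)^{3/2}\bigr)\ \leq\ c(n)\ \leq\ \frac{n(n-1)}{2}.
\end{equation}
We make three contributions.

First, we show that one commodity for each pair of traders always suffices (Theorem~\ref{thm:upper}). The utility functions are nondecreasing and are given by an explicit formula in the support function of the set.

Second, we give explicit lower bounds for small markets. Dividing the traders into three groups yields $c(n)\geq\lfloor n^2/3\rfloor$ (Proposition~\ref{prop:third}), which exceeds the Kalai--Smorodinsky bound for every $n\geq4$. A further example gives the exact value $c(4)=6$ (Proposition~\ref{prop:four}).

Third, we prove the lower bound in \eqref{eq:main}, which is our main result (Theorem~\ref{thm:lower}). The economic reason is as follows. If an allocation maximizes a weighted sum of the utilities of a coalition, outsiders hold nothing that has a positive shadow price for that coalition. If it does so for many coalitions at once, a commodity valued by several of them can be held only by their common members. We construct a frontier on which so many of these restrictions bind that the market needs almost as many commodities as there are pairs of traders. The bound holds throughout a neighborhood of this frontier. Hence it also applies to some markets with smooth, strictly increasing, and strictly concave utilities (Corollary~\ref{cor:robust}).

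Section~\ref{sec:model} sets out the model and proves the upper bound. Section~\ref{sec:small} introduces supporting prices and treats small markets. Section~\ref{sec:large} proves the asymptotic lower bound, and Section~\ref{sec:conclusion} notes what remains open. The appendix contains a probabilistic construction.

\subsection*{Related literature}

The closest earlier result on the upper bound is due to \citet{bw1979}. They show that a dense collection of attainable sets has complexity at most $n(n-1)/2$, so this number first appears in their work. Theorem~\ref{thm:upper} obtains it for all convex attainable sets, for which the earlier bounds known to us have leading term $n^2$. Corollary~\ref{cor:robust} shows that, in the concave case, their bound is also asymptotically the best possible for a dense collection. The closest earlier result on the lower bound is that of \citet{ks1975}; we know of no previous superlinear bound. \citet{weber1977} studies attainable sets when utilities are only quasiconcave, a case that we do not consider.

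A related literature represents entire cooperative games by markets. With transferable utility, \citet{ss1969} generate every totally balanced game with $n$ commodities besides money, and \citet{hart1982} studies the least sufficient number. \citet{bb1973b} characterize the polyhedral market games without side payments. A market that represents such a game must in particular generate the attainable set of the grand coalition. Our lower bounds therefore apply to these games, and the required number of commodities is at least quadratic once utility is not transferable.

Our proofs use ideas from combinatorics. The counting in Section~\ref{sec:small} is in the spirit of the covering bounds for slack matrices of \citet{yannakakis1991}. Step~3 of the proof of Theorem~\ref{thm:lower} adapts the idea behind Bassalygo's bound for cover-free families, by which excluding covers by $t$ sets can force on the order of $t^2$ points; see \citet{dr1982} and \citet{eff1985}. The use of random structures that are sparse on small sets and dense on large ones goes back to \citet{erdos1962}. We prove the versions that we need.

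\section{Attainable sets and an upper bound on complexity}\label{sec:model}

Section~\ref{subsec:definitions} defines markets and complexity. Section~\ref{subsec:upper} then presents our first contribution.

\subsection{Markets, attainable sets, and complexity}\label{subsec:definitions}

Let $N=\{1,\ldots,n\}$ be the set of traders, where $n\geq2$. A \emph{market} with $m\geq1$ commodities is a profile $u=(u_i)_{i\in N}$ of continuous concave functions $u_i:[0,1]^m\to\R$. Units are chosen so that total supply is $e=(1,\ldots,1)\in\R^m$. An \emph{allocation} is a profile $y=(y^i)_{i\in N}$ with $y^i\in[0,1]^m$ and $\sum_i y^i=e$. Trader $i$ \emph{holds} commodity $g$ at $y$ if $y^i_g>0$. The \textbf{attainable set} of the market is
\[
A(u):=\bigl\{x\in\R^n:\text{ some allocation }y\text{ satisfies }u_i(y^i)\geq x_i\text{ for all }i\in N\bigr\}.
\]
We say that such an allocation $y$ \emph{attains} $x$.

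Let $\Vn$ be the collection of sets $C-\R^n_{\geq0}$, where $C\subseteq\R^n$ is nonempty, compact, and convex. Every attainable set belongs to $\Vn$: by concavity, we may take $C$ to be the convex hull of the utility vectors of all allocations. The \textbf{complexity} $\com(V)$ of $V\in\Vn$ is the least $m$ such that $V=A(u)$ for some market $u$ with $m$ commodities. We study
\[
c(n):=\max_{V\in\Vn}\com(V).
\]

Write $\Delta:=\{\lambda\in\R^n_{\geq0}:\sum_i\lambda_i=1\}$, and let $h_V(\lambda):=\max_{x\in V}\lambda\cdot x$ for $\lambda\in\R^n_{\geq0}$. By the separating hyperplane theorem,
\begin{equation}\label{eq:support}
V=\{x\in\R^n:\lambda\cdot x\leq h_V(\lambda)\text{ for all }\lambda\in\Delta\}\qquad(V\in\Vn).
\end{equation}
Let $\one=(1,\ldots,1)\in\R^n$. Two sets $V,W\in\Vn$ are \emph{$\delta$-close} if $V-\delta\one\subseteq W\subseteq V+\delta\one$. Equivalently, their Hausdorff distance in the maximum norm is at most $\delta$.

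\begin{remark}
We do not assume that utilities are monotone, so our lower bounds hold with or without that requirement. The utilities in our upper bound are nondecreasing and concave on all of $\R^m$. Thus the results are unchanged if one imposes monotonicity or uses $\R^m_{\geq0}$ as the consumption set.
\end{remark}

\subsection{A market with one commodity for each pair}\label{subsec:upper}

In the following construction, the division of a commodity between two traders records the difference between their utilities.

\begin{theorem}\label{thm:upper}
Every $V\in\Vn$ is the attainable set of a market with $n(n-1)/2$ commodities and nondecreasing, concave, Lipschitz utility functions.
\end{theorem}

\begin{proof}
Write $V=C-\R^n_{\geq0}$, and choose $B>0$ such that $|x_i-x_j|\leq B$ for all $x\in C$ and $i,j\in N$. Index the commodities by the unordered pairs $ij$ of distinct traders. For a bundle $w$, define
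\begin{equation}\label{eq:utility}
u_i(w):=\min_{\lambda\in\Delta}\Bigl\{h_V(\lambda)+B\sum_{j\neq i}\lambda_j(2w_{ij}-1)\Bigr\}.
\end{equation}
This is a minimum of nondecreasing affine functions with uniformly bounded slopes. Hence it is nondecreasing, concave, and Lipschitz.

We first show that $V\subseteq A(u)$. Fix $x\in C$, and divide commodity $ij$ between $i$ and $j$ according to
\[
y^i_{ij}=\frac12+\frac{x_i-x_j}{2B}.
\]
This defines an allocation, and $B(2y^i_{ij}-1)=x_i-x_j$. Therefore,
\[
u_i(y^i)=x_i+\min_{\lambda\in\Delta}\{h_V(\lambda)-\lambda\cdot x\}\geq x_i\qquad(i\in N).
\]
Thus $C\subseteq A(u)$, and so $V\subseteq A(u)$.

For the reverse inclusion, fix an allocation $y$ and $\lambda\in\Delta$. Using this same $\lambda$ in \eqref{eq:utility} for every trader gives
\[
\sum_i\lambda_iu_i(y^i)\leq h_V(\lambda)+2B\sum_{i<j}\lambda_i\lambda_j\bigl(y^i_{ij}+y^j_{ij}-1\bigr)\leq h_V(\lambda).
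\]
By \eqref{eq:support}, $A(u)\subseteq V$.
\end{proof}

\section{Supporting prices and small markets}\label{sec:small}

All our lower bounds rest on the two inequalities in Section~\ref{subsec:prices}. Sections~\ref{subsec:third} and~\ref{subsec:four} apply them to explicit examples, which form our second contribution.

\subsection{Supporting prices for a coalition}\label{subsec:prices}

\begin{lemma}\label{lem:prices}
Let $u$ be a market with $m$ commodities, and let $W=A(u)$. Let $\lambda\in\R^n_{\geq0}$ have support $S$, where $\emptyset\neq S\neq N$. Then there exists $p\in\R^m_{\geq0}$ such that, for all allocations $y,z$ and all $j\in S$,
\begin{align}
\sum_{l\notin S}p\cdot y^l&\leq h_W(\lambda)-\sum_{i\in S}\lambda_iu_i(y^i),\label{eq:outsider}\\
p\cdot(z^j-y^j)&\geq\lambda_ju_j(z^j)+\sum_{i\in S\setminus\{j\}}\lambda_iu_i(y^i)-h_W(\lambda).\label{eq:transfer}
\end{align}
\end{lemma}

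\begin{proof}
Consider maximizing $\sum_{i\in S}\lambda_iu_i(w^i)$ over bundles $w^i\in[0,1]^m$, $i\in S$, subject to $\sum_{i\in S}w^i\leq e$. The value of this concave program is $h_W(\lambda)$, because whatever is left over can be given to a trader outside $S$. The interior point $w^i=e/n$ satisfies the resource constraints strictly. The Kuhn--Tucker theorem \citep[Theorem~28.2]{rockafellar1970} therefore provides $p\in\R^m_{\geq0}$ such that
\[
\sum_{i\in S}\lambda_iu_i(w^i)+p\cdot\Bigl(e-\sum_{i\in S}w^i\Bigr)\leq h_W(\lambda)
\]
for all bundles $w^i\in[0,1]^m$, whether or not they are jointly feasible. Taking $w^i=y^i$ for all $i\in S$ gives \eqref{eq:outsider}. Replacing $y^j$ by $z^j$ in this choice, and dropping the nonnegative term $\sum_{l\notin S}p\cdot y^l$, gives \eqref{eq:transfer}.
\end{proof}

Inequality \eqref{eq:outsider} says that outsiders hold little of value when the coalition is nearly at its optimum. Inequality \eqref{eq:transfer} says that moving utility away from a member along the frontier requires taking valuable commodities from that member.

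In the rest of this section, $\lambda^{ij}$ is the indicator vector of the pair $\{i,j\}$, and $p^{ij}=p^{ji}$ is a corresponding vector from Lemma~\ref{lem:prices}. The pair \emph{prices} commodity $g$ if $p^{ij}_g>0$.

\subsection{A quadratic lower bound}\label{subsec:third}

\begin{proposition}\label{prop:third}
For every $n\geq3$, $c(n)\geq\lfloor n^2/3\rfloor$.
\end{proposition}

\begin{proof}
Partition $N$ into groups $N_1,N_2,N_3$ whose sizes differ by at most one. A \emph{cross pair} consists of two traders from different groups. There are $\lfloor n^2/3\rfloor$ cross pairs. Let $x^0=0$, and for $a=1,2,3$ let $x^a$ equal $1$ on $N_a$ and $-1$ elsewhere. Set
\[
V:=\conv\{x^0,x^1,x^2,x^3\}-\R^n_{\geq0}.
\]
Then $h_V(\lambda^{ij})=0$ for every cross pair. Suppose that a market with $m$ commodities generates $V$, and let $y(a)$ attain $x^a$. By \eqref{eq:outsider}, a commodity priced by a cross pair is held only by members of that pair at $y(0)$. The same is true at $y(a)$ whenever the pair meets $N_a$.

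Take an ordered cross pair $(j,i)$, with $i\in N_a$. Inequality \eqref{eq:transfer} gives $p^{ij}\cdot(y^j(0)-y^j(a))\geq1$. Choose a commodity $g$ with $p^{ij}_g>0$ and $y^j_g(0)>y^j_g(a)$, and say that $g$ \emph{serves} $(j,i)$. Trader $j$ holds $g$ at $y(0)$. Since $y^j_g(a)<1$, trader $i$ holds $g$ at $y(a)$.

We show that each commodity $g$ serves at most two ordered cross pairs. Suppose first that it serves pairs with different first entries $j$ and $j'$. Both traders hold $g$ at $y(0)$, so the only cross pair that can price $g$ is $\{j,j'\}$, and the claim follows. Otherwise, all pairs served by $g$ have the same first entry $j$. Two of them, $(j,i)$ and $(j,i')$, cannot have $i$ and $i'$ in the same group $N_a$, because $i$ holds $g$ at $y(a)$ while $\{j,i'\}$ prices $g$. Only two groups do not contain $j$, so the claim follows again.

Counting ordered cross pairs gives $2m\geq2\lfloor n^2/3\rfloor$.
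\end{proof}

\subsection{Four traders}\label{subsec:four}

Theorem~\ref{thm:upper} and Proposition~\ref{prop:third} leave two possibilities for $c(4)$, namely five and six. The next example combines small and large utility transfers and rules out five.

\begin{proposition}\label{prop:four}
The maximal complexity for four traders is $c(4)=6$.
\end{proposition}

\begin{proof}
Call $\{1,2\}$ and $\{3,4\}$ \emph{inner pairs}, and call the other four pairs \emph{cross pairs}. Let $x^+=(1,1,-1,-1)$ and $x^-=-x^+$. For $i\in N$, let $x^i$ give $202$ to trader $i$, give $-200$ to the other member of $i$'s inner pair, and give $-202$ to each remaining trader. Set
\[
V:=\conv\{x^+,x^-,x^1,\ldots,x^4\}-\R^4_{\geq0}.
\]
Then $h_V(\lambda^{ij})$ equals $0$ for cross pairs and $2$ for inner pairs. In both cases the maximum is reached at $x^i$ and $x^j$. For cross pairs it is also reached at $x^+$ and $x^-$.

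Suppose that a market with at most five commodities generates $V$. Let $y(+)$, $y(-)$, and $y(i)$ attain $x^+$, $x^-$, and $x^i$. By concavity, $y(0):=(y(+)+y(-))/2$ attains $0$. For $l\notin\{i,j\}$, inequality \eqref{eq:outsider} gives
\begin{equation}\label{eq:four-outsider}
p^{ij}\cdot y^l(0)\leq2,\qquad p^{ij}\cdot y^l(i)=0,\qquad p^{ij}\cdot y^l(l)\leq406.
\end{equation}

For each of the twelve ordered pairs $(j,i)$, inequality \eqref{eq:transfer} gives $p^{ij}\cdot(y^j(0)-y^j(i))\geq200$. Choose a commodity $g$ that contributes at least $40$ to this inner product, and say that $g$ serves $(j,i)$. By \eqref{eq:four-outsider}, $y^i_g(i)=1-y^j_g(i)$. Hence
\begin{equation}\label{eq:four-serve}
p^{ij}_g\,y^j_g(0)\geq40,\qquad p^{ij}_g\,y^i_g(i)\geq40.
\end{equation}

\emph{Claim 1.} If $g$ serves $(j,i)$ and $(j',i')$ with $j\neq j'$, then $\{i,j\}=\{i',j'\}$.

Suppose not. Then $j\notin\{i',j'\}$ or $j'\notin\{i,j\}$, and by symmetry we may assume the former. Let $\rho:=p^{ij}_g/p^{i'j'}_g$. Applying \eqref{eq:four-outsider} and \eqref{eq:four-serve} to $y^j_g(0)$ gives $\rho\geq20$. If $j'\notin\{i,j\}$, applying them to $y^{j'}_g(0)$ gives $\rho\leq1/20$. If $j'\in\{i,j\}$, then $i'\notin\{i,j\}$, and applying them to $y^{i'}_g(i')$ gives $\rho\leq406/40$. Both conclusions contradict $\rho\geq20$.

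By Claim 1, a commodity serves at most three ordered pairs. If it serves three, they have the same first entry, and so the commodity is priced by at least two cross pairs.

\emph{Claim 2.} Each cross pair prices a commodity that no other cross pair prices.

Let $i\in\{1,2\}$ and $j\in\{3,4\}$. By \eqref{eq:transfer}, $p^{ij}\cdot(y^j(-)-y^j(+))\geq2$. Choose $g$ with $p^{ij}_g>0$ and $y^j_g(-)>y^j_g(+)$. Trader $j$ holds $g$ at $y(-)$. By \eqref{eq:outsider}, only $i$ and $j$ can hold $g$ at $y(+)$, so $i$ holds it there. Thus both hold $g$ at $y(0)$. Applying \eqref{eq:outsider} at $y(0)$ shows that every cross pair pricing $g$ contains both traders, which proves the claim.

The four commodities in Claim 2 are distinct, and each serves at most two ordered pairs. A fifth commodity serves at most three. Hence at most eleven of the twelve ordered pairs are served, a contradiction. Theorem~\ref{thm:upper} now gives $c(4)=6$.
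\end{proof}

\section{The lower bound in large markets}\label{sec:large}

This section contains our third contribution. Section~\ref{subsec:family} constructs the attainable set. Section~\ref{subsec:comparison} derives a restriction on the prices of any market that approximates it, and Section~\ref{subsec:counting} turns this restriction into a bound on the number of commodities. Throughout, let
\begin{equation}\label{eq:parameters}
k:=\lceil6\log_2n\rceil,\qquad t:=\lceil\sqrt{kn}\,\rceil,\qquad r:=2kt,
\end{equation}
and assume that $n$ is large enough that $2r\leq n-1$.

\subsection{A family of coalitions and its attainable set}\label{subsec:family}

Let $\HH$ be a family of $k$-element subsets of $N$, which we call coalitions. We impose two conditions.
\begin{itemize}
\item \textbf{Local Sparsity.} Every nonempty $U\subseteq N$ with $|U|\leq r$ contains fewer than $|U|$ coalitions of $\HH$.

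\item \textbf{Richness.} Let $j\in N$ and $D\subseteq N\setminus\{j\}$ with $|D|\geq2r$. Let $\Gamma$ be a collection of at most $|D|^2/(2k^2)$ two-element subsets of $N\setminus\{j\}$. Then some $S\in\HH$ satisfies $j\in S\subseteq D\cup\{j\}$ and contains no member of $\Gamma$.
\end{itemize}
Local Sparsity will allow the constraints of all coalitions inside a small set to bind together. Richness supplies coalitions that avoid any given small collection of shared commodities.

\begin{lemma}\label{lem:family}
For all sufficiently large $n$, some family $\HH$ satisfies Local Sparsity and Richness.
\end{lemma}

The proof is in Appendix~\ref{app:family}. Fix such a family. We next attach welfare weights to its coalitions.

\begin{lemma}\label{lem:points}
There are vectors $\lambda^S\in\Delta$ with support $S$, one for each $S\in\HH$, and a finite set $X\subseteq\R^n$ containing $0$, with the following properties.
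\begin{itemize}
\item[(i)] $\lambda^S\cdot x\leq0$ for all $S\in\HH$ and $x\in X$.
\item[(ii)] For every $U\subseteq N$ with $|U|\leq r$ and every $j\in U$, some $x\in X$ satisfies $x_j=-1$ and $\lambda^S\cdot x=0$ for all $S\in\HH$ with $S\subseteq U$.
\end{itemize}
\end{lemma}

\begin{proof}
Treat the entries $\lambda^S_i$ with $i\in S$ as independent variables, and set the other entries to zero. Fix $U$ and $j$ as in (ii), and let $\HH_U:=\{S\in\HH:S\subseteq U\}$. Apply Local Sparsity to the union of any $s\geq1$ members of $\HH_U$. This union has at least $s+1$ elements, and hence at least $s$ elements other than $j$. By Hall's marriage theorem, the members of $\HH_U$ have distinct representatives in $U\setminus\{j\}$. If $\HH_U$ is nonempty, the matrix
\begin{equation}\label{eq:matrix}
(\lambda^S_i)_{S\in\HH_U,\ i\in U\setminus\{j\}}
\end{equation}
therefore has a minor of order $|\HH_U|$ that is a nonzero polynomial.

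There are finitely many pairs $(U,j)$. We can thus give the variables positive values at which every matrix \eqref{eq:matrix} has full row rank. Rescaling each $\lambda^S$ into $\Delta$ preserves these ranks.

For each $(U,j)$, set $x_j=-1$. By full row rank, we can choose $(x_i)_{i\in U\setminus\{j\}}$ so that $\lambda^S\cdot x=0$ for all $S\in\HH_U$. Set $x_l=-L$ for all $l\notin U$. Every coalition outside $\HH_U$ puts positive weight on such a coordinate, so $\lambda^S\cdot x\leq0$ for all $S\in\HH$ when $L$ is large. Let $X$ consist of $0$ and one such vector for each $(U,j)$.
\end{proof}

The set for which we prove the lower bound is the polyhedron
\[
V^*:=\conv X-\R^n_{\geq0}.
\]
By Lemma~\ref{lem:points}, $h_{V^*}(\lambda^S)=0$ for every $S\in\HH$. Let $\mu>0$ be the smallest positive entry of the vectors $\lambda^S$, and set
\[
\delta:=\frac{\mu}{8n^3}.
\]

\subsection{Comparing prices across coalitions}\label{subsec:comparison}

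In a market that only approximates $V^*$, outsiders may hold commodities with small positive prices. We therefore compare the prices that different coalitions assign to the same commodity.

\begin{proposition}\label{prop:comparison}
Suppose that the attainable set of a market with $m\leq n^2$ commodities is $\delta$-close to $V^*$. Then there are vectors $p^S\in\R^m_{\geq0}$, $S\in\HH$, with the following property. Whenever $S\in\HH$, $j\in S\subseteq U\subseteq N$, and $|U|\leq r$, there exist a commodity $g$ and a trader $i\neq j$ such that every $T\in\HH$ with $p^T_g\geq p^S_g$ satisfies
\begin{itemize}
\item[(i)] $j\in T$;
\item[(ii)] if $T\subseteq U$, then $i\in T$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $W$ be the attainable set. For each $T\in\HH$, let $p^T$ be a vector given by Lemma~\ref{lem:prices} for $\lambda^T$. Closeness gives $h_W(\lambda^T)\leq\delta$. It also gives, for each $x\in X$, an allocation $y(x)$ attaining $x-\delta\one$. By \eqref{eq:outsider},
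\begin{equation}\label{eq:small-holding}
p^T_g\,y^l_g(x)\leq2\delta\qquad\text{for every }g,\text{ whenever }\lambda^T\cdot x=0\text{ and }l\notin T.
\end{equation}

Given $S$, $j$, and $U$, take $x\in X$ as in Lemma~\ref{lem:points}(ii). Since $x_j=-1$ and $\lambda^S\cdot x=0$, we have $\sum_{l\neq j}\lambda^S_lx_l=\lambda^S_j$. Inequality \eqref{eq:transfer}, with $z=y(0)$ and $y=y(x)$, gives
\[
p^S\cdot\bigl(y^j(0)-y^j(x)\bigr)\geq\lambda^S_j-2\delta\geq\frac\mu2.
\]
Hence some commodity $g$ satisfies
\[
p^S_g\bigl(y^j_g(0)-y^j_g(x)\bigr)\geq\frac{\mu}{2n^2}=4n\delta.
\]
At $y(x)$, the traders other than $j$ together hold $1-y^j_g(x)\geq y^j_g(0)-y^j_g(x)$ units of $g$. Thus, for some $i\neq j$,
\[
p^S_g\,y^j_g(0)>2\delta\qquad\text{and}\qquad p^S_g\,y^i_g(x)>2\delta.
\]

Both inequalities remain true when $p^S_g$ is replaced by any $p^T_g\geq p^S_g$. Applying \eqref{eq:small-holding} at the point $0$ gives (i). If $T\subseteq U$, then $\lambda^T\cdot x=0$, and applying \eqref{eq:small-holding} at $x$ gives (ii).
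\end{proof}

\subsection{Counting commodities}\label{subsec:counting}

We now associate each commodity with at most two traders, and show that the average trader must be associated with almost $n$ commodities.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, every $W\in\Vn$ that is $\delta$-close to $V^*$ satisfies
\begin{equation}\label{eq:lower}
\com(W)\geq\frac{n(n-1)}{2}-6\bigl(n\lceil6\log_2n\rceil\bigr)^{3/2}.
\end{equation}
Consequently, \eqref{eq:main} holds and $c(n)/n^2\to1/2$.
\end{theorem}

\begin{proof}
Take a market that generates $W$ with $m=\com(W)$ commodities. By Theorem~\ref{thm:upper}, $2m\leq n^2$. Let $(p^S)_{S\in\HH}$ be given by Proposition~\ref{prop:comparison}. For each commodity $g$ and each $S\in\HH$, define
\[
K_g(S):=\bigcap\bigl\{T\in\HH:p^T_g\geq p^S_g\bigr\}\subseteq S.
\]
Call these sets the \emph{kernels} of $g$. If $p^S_g\leq p^{S'}_g$, then $K_g(S)\subseteq K_g(S')$. Thus the kernels of a commodity form a chain of sets of size at most $k$.

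For each trader $j$, define
\begin{align*}
a_j&:=\#\{g:\ g\text{ has a kernel }K\text{ with }j\in K\text{ and }|K|\leq2\},\\
b_j&:=\#\{g:\ g\text{ has a kernel }K\text{ with }j\in K\text{ and }|K|\geq3\}.
\end{align*}
The chain property implies
\begin{equation}\label{eq:sums}
\sum_ja_j\leq2m,\qquad\sum_jb_j\leq km.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
a_j\geq n-1-5kt-k\sqrt{2b_j}\qquad(j\in N).
\end{equation}
Suppose that \eqref{eq:claim} fails for some $j$, and fix this $j$. In particular, $a_j<n$. We derive a contradiction in three steps.

\emph{Step 1: Excluding larger kernels.} Let $E$ be the set of traders $i\neq j$ such that $\{i,j\}$ is a kernel of some commodity. A commodity has at most one kernel of size two, so $|E|\leq a_j$. For each commodity counted by $b_j$, take the smallest of its kernels that contain $j$ and have at least three elements, and select from this kernel two traders other than $j$. Let $\Gamma$ be the collection of selected pairs, so that $|\Gamma|\leq b_j$.

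Call $S\in\HH$ \emph{clean} if $j\in S$, $S\cap E=\emptyset$, and $S$ contains no member of $\Gamma$. A kernel that contains $j$ and has two elements meets $E$. A kernel that contains $j$ and has at least three elements contains a member of $\Gamma$, by the chain property. Since $K_g(S)\subseteq S$, it follows that
\begin{equation}\label{eq:clean}
S\text{ is clean and }j\in K_g(S)\quad\Longrightarrow\quad K_g(S)=\{j\}.
\end{equation}

\emph{Step 2: Choosing clean coalitions.} We construct clean coalitions $R_1,\ldots,R_t$, any two of which intersect exactly in $\{j\}$. Suppose that fewer than $t$ have been chosen. Let $D$ consist of the traders who lie neither in $E\cup\{j\}$ nor in a chosen coalition. Since \eqref{eq:claim} fails,
\[
|D|\geq n-1-a_j-kt>4kt+k\sqrt{2b_j}.
\]
Hence $|D|\geq2r$ and $|\Gamma|\leq|D|^2/(2k^2)$. Richness supplies the next coalition.

\emph{Step 3: Blocking every commodity.} Let $O$ be the set of commodities that have $\{j\}$ as a kernel. Then $|O|\leq a_j<n$. Say that $R_s$ \emph{wins} $g$ if $p^{R_s}_g>p^{R_{s'}}_g$ for all $s'\neq s$. Each commodity has at most one winner. Thus some $S\in\{R_1,\ldots,R_t\}$ wins at most $n/t$ commodities in $O$. Let $O'$ be the set of commodities $g$ that $S$ wins and for which $K_g(S)=\{j\}$. Then $O'\subseteq O$ and $|O'|\leq n/t$.

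For each $g\in O'$ and each $i\in S\setminus\{j\}$, we have $i\notin K_g(S)$. We can therefore choose $T(g,i)\in\HH$ such that
\begin{equation}\label{eq:blocker}
p^{T(g,i)}_g\geq p^S_g\qquad\text{and}\qquad i\notin T(g,i).
\end{equation}
Let $U$ be the union of $R_1,\ldots,R_t$ and all the coalitions $T(g,i)$. Since $t^2\geq kn$, this is a union of at most $t+kn/t\leq2t$ coalitions. Hence $|U|\leq2kt=r$.

Apply Proposition~\ref{prop:comparison} to $S$, $j$, and $U$, and let $g$ and $i\neq j$ be the resulting commodity and trader. Part (i) says that $j\in K_g(S)$, so $K_g(S)=\{j\}$ by \eqref{eq:clean}. Part (ii) with $T=S$ gives $i\in S$. Every coalition $R_s\neq S$ lies in $U$ and omits $i$, so part (ii) forces $p^{R_s}_g<p^S_g$. Thus $S$ wins $g$, and $g\in O'$. The coalition $T(g,i)$ is therefore defined and lies in $U$. By \eqref{eq:blocker}, it violates part (ii). This contradiction proves \eqref{eq:claim}.

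To finish, sum \eqref{eq:claim} over $j$. By \eqref{eq:sums} and the Cauchy--Schwarz inequality,
\[
2m\geq n(n-1)-5ktn-k\sqrt{2n\sum_jb_j}\geq n(n-1)-5ktn-k\sqrt{2nkm}.
\]
Since $t\leq2\sqrt{kn}$ and $2m\leq n^2$, we obtain $2m\geq n(n-1)-11(kn)^{3/2}$, which implies \eqref{eq:lower}. Taking $W=V^*$ and using Theorem~\ref{thm:upper} gives \eqref{eq:main}.
\end{proof}

Because Theorem~\ref{thm:lower} holds on a neighborhood of $V^*$, high complexity does not depend on kinks or satiation in the underlying utilities.

\begin{corollary}\label{cor:robust}
For all sufficiently large $n$, the following statements hold.
\begin{itemize}
\item[(i)] Every collection that is dense in $\Vn$ under the Hausdorff distance contains a set $W$ satisfying \eqref{eq:lower}.
\item[(ii)] Some market with $n(n-1)/2$ commodities and smooth, strictly increasing, strictly concave utilities has an attainable set $W$ satisfying \eqref{eq:lower}.
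\end{itemize}
\end{corollary}

\begin{proof}
A dense collection contains a set that is $\delta$-close to $V^*$, which gives (i). For (ii), start from the utilities \eqref{eq:utility} for $V^*$. They are nondecreasing, concave, and Lipschitz on the whole commodity space. Convolve each with a smooth probability density supported near the origin, and add $\varepsilon\sum_g\log(1+w_g)$ with $\varepsilon>0$. The resulting functions have the stated properties. If the support and $\varepsilon$ are small enough, they differ from the original utilities by at most $\delta$ on the unit cube. Their attainable set is then $\delta$-close to $V^*$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

This paper determines the maximal complexity of convex attainable sets asymptotically. One commodity for each pair of traders generates every such set, and in the worst case only a vanishing fraction of this number can be saved, even if a sufficiently close approximation is accepted in place of the set itself. The upper bound $n(n-1)/2$ is exact for $n\leq4$. We do not determine the exact value of $c(n)$ for $n\geq5$. The bound \eqref{eq:lower} is informative only for large $n$, and at moderate sizes our best lower bound is $\lfloor n^2/3\rfloor$.

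\begin{thebibliography}{99}

\bibitem[Billera and Bixby(1973a)]{bb1973a}
Billera, L.~J. and Bixby, R.~E. (1973a). A characterization of Pareto surfaces. \emph{Proceedings of the American Mathematical Society}, 41:261--267.

\bibitem[Billera and Bixby(1973b)]{bb1973b}
Billera, L.~J. and Bixby, R.~E. (1973b). A characterization of polyhedral market games. \emph{International Journal of Game Theory}, 2:253--261.

\bibitem[Billera and Weber(1979)]{bw1979}
Billera, L.~J. and Weber, R.~J. (1979). Dense families of low-complexity attainable sets of markets. \emph{Journal of Mathematical Economics}, 6:67--73.

\bibitem[D'yachkov and Rykov(1982)]{dr1982}
D'yachkov, A.~G. and Rykov, V.~V. (1982). Bounds on the length of disjunctive codes. \emph{Problemy Peredachi Informatsii}, 18(3):7--13.

\bibitem[Erd\H{o}s(1962)]{erdos1962}
Erd\H{o}s, P. (1962). On circuits and subgraphs of chromatic graphs. \emph{Mathematika}, 9:170--175.

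\bibitem[Erd\H{o}s et~al.(1985)]{eff1985}
Erd\H{o}s, P., Frankl, P., and F\"uredi, Z. (1985). Families of finite sets in which no set is covered by the union of $r$ others. \emph{Israel Journal of Mathematics}, 51:79--89.

\bibitem[Hart(1982)]{hart1982}
Hart, S. (1982). The number of commodities required to represent a market game. \emph{Journal of Economic Theory}, 27:163--169.

\bibitem[Kalai and Smorodinsky(1975)]{ks1975}
Kalai, E. and Smorodinsky, M. (1975). On a game theoretic notion of complexity for compact convex sets. \emph{Proceedings of the American Mathematical Society}, 49:416--420.

\bibitem[Rockafellar(1970)]{rockafellar1970}
Rockafellar, R.~T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Shapley and Shubik(1969)]{ss1969}
Shapley, L.~S. and Shubik, M. (1969). On market games. \emph{Journal of Economic Theory}, 1:9--25.

\bibitem[Weber(1977)]{weber1977}
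Weber, R.~J. (1977). Attainable sets of quasiconcave markets. \emph{Proceedings of the American Mathematical Society}, 64:104--111.

\bibitem[Yannakakis(1991)]{yannakakis1991}
Yannakakis, M. (1991). Expressing combinatorial optimization problems by linear programs. \emph{Journal of Computer and System Sciences}, 43:441--466.

\end{thebibliography}

\appendix

\section{Existence of the family of coalitions}\label{app:family}

Here we prove Lemma~\ref{lem:family}, with $k$ and $r$ as in \eqref{eq:parameters}. Include each $k$-element subset of $N$ in $\HH$ independently with probability
\[
q:=\frac{1}{n^2\binom rk}.
\]

For Local Sparsity, fix a set $U$ of size $s$, where $1\leq s\leq r$. It has at most $\binom rk$ subsets of size $k$. The probability that at least $s$ of them belong to $\HH$ is therefore at most $\bigl(q\binom rk\bigr)^s=n^{-2s}$. There are at most $n^s$ choices of $U$. Hence Local Sparsity fails with probability at most
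\[
\sum_{s\geq1}n^{-s}=\frac1{n-1}.
\]

For Richness, fix an admissible triple $(j,D,\Gamma)$ and write $d:=|D|$. A uniformly chosen $(k-1)$-element subset of $D$ contains a given pair with probability at most $k^2/d^2$. Since $|\Gamma|\leq d^2/(2k^2)$, at least half of these subsets contain no member of $\Gamma$. Adding $j$ to any of them gives a set $S$ of the required form. The number of such sets is at least
\[
\frac12\binom d{k-1}\geq\frac12\binom{2r}{k-1}\geq\frac1{2n}\binom{2r}k\geq\frac{2^k}{2n}\binom rk\geq\frac{n^5}{2}\binom rk,
\]
where we used $2r\leq d\leq n$ and $2^k\geq n^6$. The probability that none of them belongs to $\HH$ is at most $\exp(-n^3/2)$. There are at most $n\,2^n\,2^{n(n-1)/2}\leq\exp(n^2)$ triples $(j,D,\Gamma)$. Hence Richness fails with probability at most $\exp(n^2-n^3/2)$.

For large $n$, the two failure probabilities sum to less than one. Thus some family satisfies both conditions. \qed

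\end{document}
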